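# Completeness and metric operators for homogeneous $\mathcal{PT}$-symmetric oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the root functions of $-\mathrm d^2/\mathrm dx^2+e^{i\theta\,\mathrm{sgn}\,x}|x|^N$, with $N>0$ and $0<\theta<\pi$, are complete in $L^2(\mathbb R)$, and exactly when this operator has a bounded metric. Apart from one family with empty spectrum, completeness holds below an explicit critical angle and fails at and above it. No metric is boundedly invertible. In particular, the Bender–Boettcher oscillators have complete root systems in the whole range $1<N<4$. The same angle is sharp on the half-line, which answers a question of Almog.

## I. Introduction

The imaginary cubic oscillator $-\mathrm d^2/\mathrm dx^2+ix^3$ is the basic model of $\mathcal{PT}$-symmetric quantum mechanics [1]. Siegl and Krejčiřík [2] proved that its eigenfunctions are complete but not a Riesz basis, so that it has a bounded metric but no boundedly invertible one. Here a *bounded metric* for $H$ is a bounded injective operator $\Theta\ge0$ with $\Theta H\subset H^\dagger\Theta$. The negative half of their theorem was later sharpened: the eigenfunctions are not even a Schauder basis, and the spectral projections grow exponentially [3,4].

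The positive half is less well understood once the potential is changed. Consider
$$H=-\frac{\mathrm d^2}{\mathrm dx^2}+V,\qquad V(x)=e^{i\theta\,\mathrm{sgn}\,x}|x|^N,\qquad N>0,\quad 0<\theta<\pi,\tag{1}$$
on its maximal domain in $L^2(\mathbb R)$. Up to scaling and reflection, these are all the non-real $\mathcal{PT}$-symmetric potentials that are homogeneous of positive degree. We call $V$ *analytic* if $\theta-N\pi/2\in\pi\mathbb Z$. This means that $V=x^{2K}(ix)^\epsilon$ with an integer $K\ge0$ and $0<\epsilon<2$, the family of [5]. Put
$$\rho=\frac12+\frac1N,\qquad \tau=\frac\pi\rho,\qquad \gamma=\frac{2\theta}{N+2},\qquad \kappa=\int_0^1\sqrt{1-t^N}\,\mathrm dt .$$

The Keldysh-type argument behind [2] and its extensions [6–8] needs $2\theta<\tau$. For $i\,\mathrm{sgn}(x)|x|^N$ this means $N>2$. For the Bender–Boettcher potential $-(ix)^N$, whose completeness problem was raised in [9], it means $|N-\sqrt5|<1$.

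For $e^{i\theta}x^N$ on the half-line the corresponding condition is $\theta<\tau$. Almog [10] asked whether completeness persists for $\theta=\pi/2$ and $N\le2/3$. Savchuk and Shkalikov [11] and Tumanov [12] went beyond $\tau$ by WKB estimates on an additional ray. The best previous angle known to us, that of [12], is smaller than $\pi N$ and so tends to zero with $N$.

To state the sharp result, define
$$M(\phi)=\max_{x\ge0}\int_0^x\mathrm{Im}\sqrt{e^{i\phi}-e^{i\theta}t^N}\,\mathrm dt\quad(0\le\phi\le\theta),\qquad Q(\phi)=2\kappa\sin\rho(\phi-\gamma)\quad(\gamma\le\phi\le\theta),$$
and extend both functions by zero to the left. Let $\theta_*(N)$ be the infimum of the angles $\theta$ satisfying the following condition, with $\theta_*=\pi$ if there are none.

**(C)** *There is $\beta\in[\tau,\theta]$ such that $M(\beta-\tau)\ge M(\beta)$, and $M(\phi-\tau)+M(\phi)\ge Q(\phi)$ for all $\phi\le\beta$.*

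**Theorem 1.** One has $\theta_*(N)=\pi$ for $N\ge2$ and $\pi/2<\theta_*(N)<\pi$ for $N<2$. Moreover $\theta_*(N)\to\pi/2$ as $N\to0$. For the operator (1):

1. *The root functions are complete if and only if $\theta<\theta_*(N)$ and $\theta\neq N\pi/2$.* Otherwise their closed span has infinite codimension.
2. *A bounded metric exists if and only if $V=x^{2K}(ix)^\epsilon$ with $K\ge1$ and $0<\epsilon<2$.*
3. *No bounded metric has a bounded inverse,* and the eigenfunctions never form a Schauder basis.

**Theorem 2.** The eigenfunctions of $-\mathrm d^2/\mathrm dx^2+e^{i\theta}x^N$ in $L^2(0,\infty)$, with the Dirichlet or the Neumann condition, are complete if and only if $\theta<\theta_*(N)$.

The theorem of [2] is the case $N=3$, $\theta=\pi/2$. Theorem 1 gives completeness for $-(ix)^N$ whenever $1<N<4$, and for $i\,\mathrm{sgn}(x)|x|^N$ whenever $N\ne1$. Theorem 2 answers Almog's question affirmatively for every $N>0$.

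The main novelty is item 1, together with Theorem 2. Item 2 also needs the spectrum to be real and simple. Reality is known for $K=1$ [13], for integer $N$ [14] and for $K=2$ [15]. Simplicity for odd $N$ was recently proved by Ramond [16]. We run Shin's induction [14], in the symmetrized form found in [16], for all real exponents. Item 3 follows by the methods of [2,4].

Section II collects the asymptotic tools and studies condition (C). Section III proves the theorems, and Section IV comments on what remains open.

## II. Spectral and asymptotic preliminaries

Throughout, $\lambda=re^{i\phi}$ and $B=M-Q$. Direct evaluation gives
$$B(0)=M(0)=0,\qquad B(\theta)=-M(\theta)=-\kappa\sin(\theta/2),\qquad \theta-\gamma<\tau/2 .$$
A function $h(\phi)$ is identified with the homogeneous function $r^\rho h(\phi)$, and the latter is always meant in exponents. We write $[w]_x=|w(x)|+|w'(x)|$ and $W(w_1,w_2)=w_1w_2'-w_1'w_2$. The notation $X\lesssim Y$ means $X\le C(r+|x|)^CY$ for large $r$.

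### A. Solutions

Let $U(x)=e^{i\theta}x^N$ on the Riemann surface of the logarithm, and put
$$p=\sqrt{\lambda-U},\qquad S(x)=S(x,\lambda)=-i\int_0^xp .$$
For $0\le\phi\le\theta$ and $x\ge0$ we take the principal root. Then $\mathrm{Re}\,S$ increases up to $Z=Z(\lambda)=(\mathrm{Im}\,\lambda/\sin\theta)^{1/N}$, where it equals $M$, and decreases afterwards.

We use three facts about $w''=(U-\lambda)w$. The first two are the Liouville–Green theorem [17, Ch. 6, Thm. 11.1], and their formulas may be differentiated. Let $\Lambda$ be a large constant.

**(W1)** For each integer $k$ there is a solution $u_k=p^{-1/2}e^{\pm S}(1+O(|x|^{-1-N/2}))$, uniformly for $|x|\ge\Lambda(1+r)^{1/N}$ in closed subsectors of $|\theta+(N+2)\arg x-2\pi k|<3\pi$. It decays in the middle third of this sector, where all independent solutions grow. It grows in the two outer thirds.

**(W2)** Suppose that $|U-\lambda|\ge c(|U|+r)$ and $\mathrm{Re}\,S$ is monotone on a ray from the origin, or on a segment of one. Then there are solutions $p^{-1/2}e^{\pm S}(1+o(1))$ on it, uniformly as $r\to\infty$. The singularity at the origin is harmless, since on $|x|\le r^{-1/2}$ the potential changes the free solutions by a relative error $O(r^{-1-N/2})$.

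**(W3)** On a straight segment within $|x|\le Cr^{1/N}$, every solution satisfies
$$[w]_{x_2}\lesssim[w]_{x_1}\exp\int_{x_1}^{x_2}|\mathrm{Im}(p\,\mathrm dx)| ,$$
even if the segment meets a turning point.

To prove (W3), write the equation in arc length as $w''=qw$. Put $\nu=\max(|q|^{1/2},r^{-1/N})$ and $\mathcal E=\nu|w|^2+\nu^{-1}|w'|^2$. Then
$$|\mathcal E'|\le\big(|\nu+q/\nu|+|\nu'|/\nu\big)\mathcal E\le\big(2|\mathrm{Re}\sqrt q|+2r^{-1/N}+|\nu'|/\nu\big)\mathcal E .$$
After rescaling $x$ by $r^{1/N}$, one sees that $\int|\nu'|/\nu=O(\log r)$, because the zeros of $U-\lambda$ are simple and $U'$ is integrable at $0$. Gronwall's inequality gives (W3).

For $0\le\phi\le\theta$, let $u=u_0$ and $v=u_1$ be normalized by $u\sim p^{-1/2}e^{S}$ and $v\sim p^{-1/2}e^{-S}$ as $x\to+\infty$. They are analytic in $\lambda$ inside this sector and continuous up to its sides, and $W(u,v)=2i$.

**Lemma 1.** Uniformly in $0\le\phi\le\theta$, and for every solution $w$,
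$$[w]_x\lesssim[w]_0\,e^{\mathrm{Re}\,S(x)}\ \ (0\le x\le Z),\qquad [u]_x\lesssim e^{\mathrm{Re}\,S(x)}\ \ (x\ge Z),\qquad [u]_0\lesssim e^{Q}.$$
Locally uniformly in $\phi\in(0,\theta)\setminus\{\gamma\}$, both $|u(0)|$ and $|u'(0)|$ are $\gtrsim e^Q$.

If $N<2$, then also $[v]_x\lesssim e^{-\mathrm{Re}\,S(x)}$ for $x\ge0$, uniformly in $0\le\phi\le\theta$. For fixed $\phi\in(0,\theta)$ one then has $v(0)\sim\lambda^{-1/4}$ and $v'(0)\sim i\lambda^{1/4}$.

*Proof.* The first two bounds follow from (W1) and (W3).

For $u(0)$, continue $S$ from $+\infty$ along a large arc to the ray $\arg x=-\gamma/2$, and then along this ray to $0$. On the ray the equation reads $\chi''=(t^N-e^{-i\gamma}\lambda)\chi$, so $\mathrm{Re}\,S$ is monotone there. In the wedge between the two rays, $\arg U$ ranges over $[\gamma,\theta]$.

If $\phi<\gamma$, the wedge contains no turning point, and $S$ returns to the value $0$. If $\gamma<\phi<\theta$, it contains exactly one, $\zeta=(e^{-i\theta}\lambda)^{1/N}$. Then $S$ returns to $2S(\zeta)=-2i\kappa\zeta\sqrt\lambda$, whose real part is $Q$. Now (W1) and (W3) give the upper bound, which extends to $\phi=\gamma,\theta$ by continuity. The lower bounds follow from (W2).

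Let $N<2$. In the quadrant $0\le\arg x\le\pi/2$ we have $\arg U\in[\theta,2\pi)$, so $\lambda-U$ is never negative and $\mathrm{Re}\,p\ge0$. Thus $\mathrm{Re}\,S$ increases along each vertical half-line $x+it$, $t\ge0$. Apply (W1) and (W3) on these half-lines, and (W2) on the imaginary axis. ∎

### B. Spectrum

Let $H_\pm$ be the Dirichlet operators on the two half-lines. The operator $e^{-i\theta/2}H_+$ is m-sectorial, with real part $\cos(\theta/2)(-\partial^2+x^N)$. Hence the resolvent of $H_+$ lies in every Schatten class $\mathcal S_q$ with $q>\rho$. Its numerical range lies in $0\le\phi\le\theta$, and, by rotation of $x$, its spectrum lies on the ray $\phi=\gamma$. The operator $H_-$ is its $\mathcal{PT}$-image.

Let $w_\pm$ be the solutions of $-w''+Vw=\lambda w$ that are square integrable at $\pm\infty$ and equal $1$ at $0$. Put $m_\pm=w_\pm'(0)$, and let $w_0=w_\pm$ on $\mathbb R_\pm$. Then $y=(H-\lambda)^{-1}f$ is given by
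$$y=(H_-\oplus H_+-\lambda)^{-1}f+y(0)w_0,\qquad y(0)=\frac{\int w_0f}{m_--m_+},\qquad y'(0)=m_-y(0)-\int_{-\infty}^0w_-f .\tag{2}$$

Let $\chi$ be the decaying solution of $\chi''=(t^N+E)\chi$, and put $m(E)=\chi'(0)/\chi(0)$. Rotation gives
$$m_\pm(\lambda)=\pm e^{\pm i\gamma/2}m(-e^{\mp i\gamma}\lambda).$$
For $\mathrm{Re}\,k>0$, integrating $(e^{-kt}(\chi'+k\chi))'=t^Ne^{-kt}\chi$ gives
$$m(k^2)+k=-\int_0^\infty t^Ne^{-kt}\frac{\chi(t)}{\chi(0)}\,\mathrm dt\sim-\frac{\Gamma(N+1)}{(2k)^{N+1}} .$$
The asymptotics hold as $k\to\infty$ in closed subsectors, by (W2) and dominated convergence. Consequently, locally uniformly in $\phi$,
$$m_-\sim-i\sqrt\lambda\quad(-\gamma<\phi<2\pi-\gamma),\qquad m_+\sim i\sqrt\lambda\quad(\gamma<\phi<2\pi+\gamma),\tag{3}$$
$$m_--m_+=\frac{2\Gamma(N+1)\sin(\theta-N\pi/2)+o(1)}{(2\sqrt\lambda)^{N+1}}\qquad(|\phi|<\gamma).\tag{4}$$

Integration by parts shows that $\|w_\pm\|^2_{L^2(\mathbb R_\pm)}\le C|m_\pm|/r$ on closed sectors disjoint from the sector containing the numerical range of $H_\pm$. Therefore
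$$\|(H-\lambda)^{-1}\|=O(1/r)\quad(\theta<|\phi|\le\pi),\qquad |m_-|+\|w_-\|_{L^2(\mathbb R_-)}\lesssim1\quad(0<\phi\le\pi),\tag{5}$$
locally uniformly in $\phi$. By (2), $H$ has a resolvent in $\mathcal S_q$ for every $q>\rho$. The resolvent kernel is symmetric, so $H^\dagger$ is the complex conjugate of $H$.

### C. Completeness and entire functions

Let $\mathcal V$ be the space of all $f$ for which $y(\lambda)=(H-\lambda)^{-1}f$ is entire. Equivalently, every Riesz projection annihilates $f$, that is, $\int f\psi=0$ for every root function $\psi$. Thus $\dim\mathcal V$ is the codimension of the closed span of the root functions. The space $\mathcal V$ is $\mathcal{PT}$-invariant, so an estimate proved on one ray for all $f\in\mathcal V$ also holds on the conjugate ray.

For $T\in\mathcal S_q$, Carleman's inequality [18, Sec. XI.9] represents $(1-zT)^{-1}$ as an entire operator function divided by a scalar one, both of order at most $q$. Hence $y$ has order at most $\rho$ when $f\in\mathcal V$. The same holds for $y(0)$ and $y'(0)$, since the differential equation gives $[y]_0\lesssim\|y\|+\|f\|$.

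**Lemma 2.** Let $f\in\mathcal V$. If $[y]_0\lesssim1$ on finitely many rays that cut the plane into sectors of opening less than $\tau$, then $f=0$. Every ray with $\theta<|\phi|\le\pi$ satisfies this bound.

*Proof.* The last claim follows from (5). By the Phragmén–Lindelöf principle, $y(0)$ and $y'(0)$ are polynomials in $\lambda$. Solving the Cauchy problem at $0$, we see that $\int gy$ has order at most $1/2$ for every compactly supported $g\in L^2$. By (5) it is $O(1/r)$ on two distinct rays, so it vanishes by the same principle. Thus $y=0$ and $f=0$. ∎

### D. The critical angle

A *sinusoid* is a function $\mathrm{Re}(ce^{i\rho\phi})$. A continuous function $h$ is *$\rho$-convex* if $h''+\rho^2h\ge0$ in the sense of distributions. These are exactly the finite functions $h$ for which $r^\rho h(\phi)$ is subharmonic. We use the following standard properties [19]:

- $h(\phi-\tau)+h(\phi)\ge0$;
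- $h$ lies above a tangent sinusoid up to distance $\tau$ from the point of contact;
- $h\le0$ between two zeros that are less than $\tau$ apart.

As a maximum of the harmonic functions $\mathrm{Re}\,S(x,\cdot)$, the function $M$ is $\rho$-convex. It is smooth and positive on $(0,\theta)$, and $M=O(\phi^{1+1/N})$ at $0$. Its extension by zero is therefore $\rho$-convex and $C^1$ on $(-\infty,\theta)$. The function $B$ is $\rho$-convex on $[\gamma,\theta]$.

**Lemma 3.** Let $\theta<\theta'<\pi$ and $\delta=2(\theta'-\theta)/(N+2)$. Then $M_{\theta'}(\phi+\delta)/M_\theta(\phi)$ is larger than $1$ and non-increasing in $\phi\in(0,\theta]$.

*Proof.* We have $S_{\theta+(N+2)s}(x,e^{2is}\lambda)=S_\theta(e^{is}x,\lambda)$. Differentiating the maximum, we find that the derivative of $M_{\theta+(N+2)s}(\phi+2s)$ at $s=0$ is $Zp(Z)$. Here $r=1$ and $p(Z)^2=\sin(\theta-\phi)/\sin\theta$. On the other hand,
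$$\frac{M}{Zp(Z)}=\int_0^1\mathrm{Im}\sqrt{1+(1-\xi^N)\,t\,e^{i\theta}}\,\mathrm d\xi,\qquad t=\frac{\sin\phi}{\sin(\theta-\phi)} .\tag{6}$$
The integral increases with $t$, and $t$ increases with $\phi$. So the logarithmic derivative in $s$ is positive and decreasing in $\phi$. Integrate in $s$, and use continuity at $\phi=\theta$. ∎

For $N\ge2$ we have $\tau\ge\pi$, so (C) never holds and $\theta_*=\pi$.

**Lemma 4.** Let $N<2$. Then (C) holds if and only if $\theta\ge\theta_*(N)$. Moreover $\pi/2<\theta_*<\pi$, and $\theta_*\to\pi/2$ as $N\to0$.

*Proof.* Since $Q_{\theta'}(\phi+\delta)=Q_\theta(\phi)$, Lemma 3 shows that (C) for $(\theta,\beta)$ implies (C) for $(\theta',\beta+\delta)$. By compactness, (C) is a closed condition on $\theta$. This proves the first claim.

For $\theta=\pi/2$, both $Z$ and the integrand $\mathrm{Im}\sqrt{\cos\phi+i(\sin\phi-x^N)}$ on $[0,Z]$ increase with $\phi$. So $M$ is strictly increasing and (C) fails.

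As $\theta\to\pi$, Fatou's lemma gives $M\to\infty$ locally uniformly on $(0,\pi)$, because $\int_0^\infty\mathrm{Im}\sqrt{e^{i\phi}+x^N}\,\mathrm dx=\infty$ for $N<2$. Meanwhile $Q\le2\kappa$ and $M(\theta)\le\kappa$. For $\phi\in[\gamma,\theta]$, one of the angles $\phi$ and $\phi-\tau$ stays in a fixed compact subset of $(0,\pi)$. Hence (C) holds with $\beta=\theta$ for $\theta$ close to $\pi$.

Finally, fix $\pi/2<\phi_1<\phi_2<\theta$ and let $N\to0$. Then $\tau\to0$ and $\gamma\to\theta$. The integral in (6) is comparable to $N$, so $M^N\to\sin\phi/\sin\theta$ uniformly on $[\phi_1,\phi_2]$. This limit is strictly decreasing. For small $N$ there is therefore $\beta\in[\phi_1,\phi_2]$ with $M(\beta-\tau)\ge M(\beta)$. As $Q=0$ up to $\beta$, (C) holds. ∎

**Lemma 5.** If (C) holds, there are a sinusoid $a$ and angles $0<\alpha<\beta\le\theta$ such that $a\le B$ on $[\alpha,\beta]$, $a\le-M$ at $\alpha$ and at $\beta$, and $a>0$ somewhere in between.

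*Proof.* Take the least $\beta$ in (C), and put $t_1=\beta-\tau$. Then $0<t_1<\gamma$. Let $a_t$ be the sinusoid tangent to $M$ at $t\in[0,t_1]$. We have $a_0=0$, $a_t\le M$ on $[t-\tau,t+\tau]$, and $a_t(t\pm\tau)=-M(t)$.

A left endpoint exists for every $t\in(0,t_1]$. If $t>\tau$, minimality of $\beta$ gives $M(t-\tau)<M(t)$, so $\alpha=t-\tau$ works. If $t\le\tau$, then $a_t(0)<0$. Otherwise $a_t=c\sin\rho\phi$ with $c>0$, contradicting $a_t\le M=o(\phi)$. So any small $\alpha>0$ works.

If $a_{t_1}\le B$ on $[t_1,\beta]$, we are done, since $a_{t_1}(\beta)=-M(t_1)\le-M(\beta)$. Otherwise consider the continuous function
$$G(t)=\min_{[\gamma,\,t+\tau]}(B-a_t),\qquad t_0:=\max(0,\gamma-\tau)\le t\le t_1 .$$
We have $G(t_1)<0$. Also $G(t_0)\ge0$, which for $t_0=0$ follows from (C). Thus $G(t)=0$ for some $t<t_1$, with the minimum attained at some $\phi_*$.

The case $\phi_*=\gamma$ is impossible. It forces $\gamma<t+\tau$, so that $a_t$ is tangent to $M$ at $\gamma$, and then $B-a_t$ is negative just to the right of $\gamma$.

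If $\gamma<\phi_*<t+\tau$, then $a_t$ is tangent to $B$ at $\phi_*$. This remains true if $\phi_*=t+\tau$. Indeed, the function $M(\phi-\tau)+B(\phi)$, non-negative by (C), then vanishes at $\phi_*<\beta$, and so does its derivative.

By $\rho$-convexity, $a_t\le B$ on all of $[\gamma,\theta]$. In particular $a_t(\theta)\le-M(\theta)<0$, so $t>0$. Take $a=a_t$ and replace $\beta$ by $\theta$. ∎

## III. Homogeneous oscillators

### A. Completeness of root functions

Let $\theta<\theta_*(N)$, $\theta\ne N\pi/2$ and $f\in\mathcal V$. We verify the hypothesis of Lemma 2 in three cases.

**Case 1: $N\ge2$ and $V$ is not analytic.** For $\lambda>0$, (W2) applies on the real half-lines and gives $\|w_0\|\lesssim1$. By (2) and (4), $[y]_0\lesssim1$ on the positive axis. Since $\theta<\pi\le\tau$, Lemma 2 applies.

**Case 2: $N>2$ and $V$ is analytic.** Here $\theta\le(N-2)\pi/2$, so
$$\phi_1:=\gamma+\frac{2\pi}{N+2}\le\frac\tau2 .$$
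If $\theta<\phi_1$, the rays with $|\phi|>\theta$ suffice. Assume $\theta\ge\phi_1$.

The function $J(\phi)=\int_0^\infty\mathrm{Im}\sqrt{e^{i\phi}+x^N}\,\mathrm dx$ on $[0,\pi]$ is a sinusoid, since its homogeneous extension is harmonic. From $J(0)=0$ and $J(\pi)=\kappa$ we get $J=\kappa\sin(\rho\phi)/\cos(\pi/N)$. In the upper half-plane $\mathrm{Im}\sqrt z$ increases with $\mathrm{Im}\,z$, so $M_{\theta'}\le|\cos\theta'|^{-1/N}J$ for $\theta'>\pi/2$. Letting $\theta'\to\pi$ in Lemma 3 gives
$$M(\phi_1)<J\Big(\frac{4\pi}{N+2}\Big)=2\kappa\sin\frac\pi N=Q(\phi_1).$$
Hence $B(\phi)<0$ for some $\phi\in(\gamma,\phi_1)$.

On this ray, (3) and Lemma 1 show that $w_+=u/u(0)$ satisfies
$$[w_+]_0+[w_+]_Z+\|w_+\|_{L^2(Z,\infty)}\lesssim1 .$$
On $[0,Z]$, expand $w_+$ in the two solutions of (W2). The Wronskian at $0$ shows that the coefficient of the decreasing solution is $\lesssim1$. The Wronskian at $Z$ shows that the coefficient of the increasing one is $\lesssim e^{-M}$. So $\|w_0\|\lesssim1$, and (2), (3) give $[y]_0\lesssim1$ on the rays $\pm\phi$. Since $2\phi<\tau$ and $\theta<\tau$, Lemma 2 applies.

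**Case 3: $N<2$.** Now $V$ is not analytic and (C) fails. For $0<\phi<\theta$ and $x\ge0$, put
$$A(x,\lambda)=W(y,v)(x).$$
This function is analytic in $\lambda$, and $\partial_xA=fv$. As $\mathrm{Re}\,S$ is monotone between $x$ and $Z$, Lemma 1 gives
$$|A(x,\lambda)-A(Z,\lambda)|\lesssim e^{-\mathrm{Re}\,S(x,\lambda)} .\tag{7}$$

Next we use Green's formula
$$y(x)=\frac1{W(u,w_-)}\Big(w_-(x)\int_x^\infty uf+u(x)\int_{-\infty}^xw_-f\Big).$$
For $\phi\neq\gamma$ we have $|W(u,w_-)|=|u(0)(m_--m_+)|\gtrsim e^Q$, by (3), (4) and Lemma 1. Together with (5), Lemma 1 then gives $[y]_Z\lesssim e^{2M-Q}$. Hence
$$|A(Z,\lambda)|\lesssim e^{B},\quad\text{locally uniformly in }\phi\in(0,\theta)\setminus\{\gamma\}.\tag{8}$$

The function $A(0,\cdot)$ has finite order. By (7), (8) and the Phragmén–Lindelöf principle in a narrow sector around $\gamma$, it is $O(e^{Cr^\rho})$ locally uniformly in $\phi\in(0,\theta)$. By (7), the same holds for $A(x,\lambda)$ when $x\le Cr^{1/N}$. Define the homogeneous, upper semicontinuous function
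$$a(\lambda)=\limsup_{t\to\infty,\ \lambda'\to\lambda}t^{-\rho}\log|A(Z(t\lambda'),t\lambda')| .$$

*Claim: for every sinusoid $\ell$, the function $\max(a,\ell)$ is subharmonic wherever $\ell>-M$.*

Fix such a point $\lambda_0$ and put $x_0=Z(\lambda_0)$. Define $a_0$ in the same way as $a$, but with $Z(t\lambda')$ replaced by $t^{1/N}x_0$. Then $a_0$ is the regularized upper limit of subharmonic functions that are locally uniformly bounded above. So it is subharmonic or identically $-\infty$. By (7) and scaling,
$$\max\big(a,-\mathrm{Re}\,S(x_0,\cdot)\big)=\max\big(a_0,-\mathrm{Re}\,S(x_0,\cdot)\big).$$
Near $\lambda_0$ we have $-\mathrm{Re}\,S(x_0,\cdot)<\ell$. Thus $\max(a,\ell)=\max(a_0,\ell)$ there, which proves the claim.

Let $\Omega=\{\phi\in(0,\theta):a>-M\}$. At a point of $\Omega$, choose $\ell$ with $-M<\ell<a$ at that point. By the claim, $\max(a,\ell)$ is $\rho$-convex nearby, and in particular continuous. Hence $\Omega$ is open and $a$ is $\rho$-convex on it. By (8) and continuity, $a\le B$ on $\Omega$.

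Suppose that $(\alpha,\beta)$ is a component of $\Omega$. Then $a+M$ tends to $0$ at both endpoints. At an endpoint inside $(0,\theta)$ this follows from upper semicontinuity. At $0$ and $\theta$ it follows from $a\le B$, since $B=-M$ there. As $a+M$ is positive and $\rho$-convex, $\beta-\alpha\ge\tau$. Therefore
$$M(\beta-\tau)\ge a(\beta-\tau)\ge-a(\beta)=M(\beta)>0 .$$

Let $\tilde a$ equal $0$ on $(-\infty,\alpha]$, $\max(a,0)$ on $[\alpha,\beta-\tau]$, and $a$ on $[\beta-\tau,\beta]$. It is $\rho$-convex, and $\tilde a\le B$ because $\beta-\tau<\gamma$. For all $\phi\le\beta$ we obtain
$$M(\phi-\tau)+B(\phi)\ge\tilde a(\phi-\tau)+\tilde a(\phi)\ge0 .$$
So (C) holds, a contradiction.

Thus $\Omega$ is empty and $a<0$. By (7), $|W(y,v)(0)|\lesssim1$ on every ray in $(0,\theta)$. By (2) and (5), also $|W(y,w_-)(0)|\lesssim1$. Finally, $W(w_-,v)\sim2i\lambda^{1/4}$ by (3) and Lemma 1. It follows that $[y]_0\lesssim1$ on every ray with $0<|\phi|<\theta$, and Lemma 2 gives $f=0$.

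### B. Failure of completeness

If $V$ is analytic, then $V$ on $\mathbb R_-$ is the continuation of $U$ to $\arg x=-\pi$. Solutions continue accordingly through the lower half-plane, with matching Cauchy data at $0$. If $\theta=N\pi/2$, the ray $\arg x=-\pi$ lies in an outer third for $u_0$, so $u_0$ grows along it by (W1). The spectrum is then empty, and there are no root functions.

Now let $\theta\ge\theta_*(N)$. Take $a=\mathrm{Re}(cz^\rho)$, $\alpha$ and $\beta$ from Lemma 5. We construct elements of $\mathcal V$ by contour integrals modelled on those for Mittag-Leffler's function. Put
$$g(z)=\exp(cz^\rho-\sqrt z),\qquad\text{so that}\qquad|g|\le e^{a-c_0\sqrt{|z|}},\quad c_0=\cos(\theta/2).$$
For large $R$, let $L_R$ be the boundary of $\{\alpha<\arg z<\beta,\ |z|>R\}$. For a rational function $h$ with all poles in $|z|<R$, define
$$F_h(x)=\int_{L_R}h(z)g(z)\,w_-(x,z)\,\mathrm dz .$$
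On the two rays $a\le-M<0$, while $[w_-]_x=O(e^{C\sqrt{|z|}})$ for bounded $x$. The integral therefore converges and is independent of $R$, and
$$(-\partial^2+V-\lambda)F_h=F_{(z-\lambda)h}.\tag{9}$$

We show that $F_h\in L^2(\mathbb R)$. On $\mathbb R_-$ this follows from (5). Let $x>0$ be large. The horizontal line $\{Z(z)=x\}$ meets the two rays at points $z_\alpha,z_\beta$ of modulus comparable to $x^N$. These points divide $L_R$ into a bounded part, where $Z(z)\le x$, and two tails, where $Z(z)\ge x$. On the bounded part, write
$$w_-=c_1u+c_2v,\qquad c_1=\frac{W(w_-,v)}{2i},\qquad c_2=\frac{W(u,w_-)}{2i}.$$
By Lemma 1, $|c_1|\lesssim1$ and $|c_2|\lesssim e^Q$. There are three contributions.

- On the tails, $|w_-(x,z)|\lesssim e^M$ and $a\le-M$. Hence $|gw_-|\lesssim e^{-c_0\sqrt{|z|}}$.
- For $c_1u$ we keep the contour. Where $|z|\ge\varepsilon x^N$, the same bound follows from $\mathrm{Re}\,S\le M$. Where $|z|\le\varepsilon x^N$, with $\varepsilon$ small and fixed, we have $a(z)+\mathrm{Re}\,S(x,z)\le-c'x^{1+N/2}$. This follows by homogeneity from $\mathrm{Re}\,S(1,0)<0$.
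- For $c_2v$ we deform the bounded part onto the segment $[z_\alpha,z_\beta]$. There $x=Z(z)$, so $|c_2v|\lesssim e^{Q-M}=e^{-B}$. Since $a\le B$, again $|gc_2v|\lesssim e^{-c_0\sqrt{|z|}}$.

Altogether $F_h(x)=O(e^{-c''x^{N/2}})$ with $c''>0$, and so $F_h\in L^2(\mathbb R)$. By (9), $F_h$ lies in the domain of $H$. For a polynomial $P$, it follows that $F_P$ lies in the range of $(H-\lambda)^k$ for all $\lambda$ and $k$. Every Riesz projection therefore annihilates $F_P$, that is, $F_P\in\mathcal V$.

Suppose that $F_P=0$. Then $F_{P/(z-\lambda)}=0$ for $\lambda\notin\sigma(H)$. Evaluating at $x=0$ gives
$$\int_{L_R}\frac{P(z)g(z)}{z-\lambda}\,\mathrm dz=0\qquad(|\lambda|<R).$$
Compare $L_R$ with a fixed contour $L_{R_0}$. For $\lambda$ in the truncated sector bounded by $L_{R_0}$, Cauchy's formula shows that $\pm2\pi iP(\lambda)g(\lambda)$ equals the same integral over $L_{R_0}$. That integral is bounded as $\lambda\to\infty$ along any interior ray. But $g$ grows exponentially along a ray where $a>0$. Hence $P=0$.

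Thus $\dim\mathcal V=\infty$, and item 1 of Theorem 1 is proved.

### C. Existence of a bounded metric

**Necessity.** Let $\Theta$ be a bounded metric. Then $\langle\psi,\Theta H\psi\rangle$ is real for every $\psi$ in the domain of $H$, so all eigenvalues are real. For $f\in\mathcal V$ we also get
$$|\mathrm{Im}\,\lambda|\,\|\Theta^{1/2}y(\lambda)\|\le\|\Theta^{1/2}f\| .$$
Apply the maximum principle to $(\lambda^2-R^2)\Theta^{1/2}y(\lambda)$ on $|\lambda|\le R$, and let $R\to\infty$. This gives $y=0$. So $\mathcal V=\{0\}$, and $H$ has infinitely many real eigenvalues.

By (3) and (4), this is impossible unless $V$ is analytic (compare [20]). The case $K=0$ is excluded because its spectrum is empty.

**Sufficiency.** Let $V$ be analytic with $K\ge1$, so that $N>2K\ge2$. Normalize $\chi(t,E)$ by
$$\chi\sim t^{-N/4}\exp\big(-2t^{1+N/2}/(N+2)\big).$$
Then $D(E)=\chi(0,E)$ and $\chi'(0,E)$ are real entire functions of order at most $\rho<1$. The zeros of $D$ are negative and infinite in number. These facts go back to Sibuya; for real $N$ see [15, Sec. 4].

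Put $\omega=e^{2\pi i/(N+2)}$ and
$$\chi_j(t,E)=\omega^{j/2}\chi(\omega^{-j}t,\omega^{2j}E),\qquad W_{j,k}=W(\chi_j,\chi_k),\qquad\Delta_n(\lambda)=W_{0,n}(\omega^{-n}\lambda).$$
All the $\chi_j$ solve the same equation, and $W_{j+1,k+1}(E)=W_{j,k}(\omega^2E)$. The asymptotics at infinity show that $W_{0,1}$ is a non-zero constant.

For $1\le n\le K+1$, the angle $\psi_n=\pi/2-n\pi/(N+2)$ lies in $(0,\pi/2)$. Evaluation at $t=0$ gives
$$\Delta_n(\lambda)=-iD(\omega^n\lambda)D(\omega^{-n}\lambda)\big[e^{i\psi_n}m(\omega^n\lambda)+e^{-i\psi_n}m(\omega^{-n}\lambda)\big].\tag{10}$$
For $n=K+1$ we have $\psi_n=\gamma/2$, and the bracket is $m_+-m_-$. Thus $\Delta_{K+1}$ is, up to a constant, the Wronskian in the denominator of the Green function of $H$.

For $\lambda\le0$ and $E=\omega^n\lambda=|\lambda|e^{-2i\psi_n}$, integration by parts shows that the bracket in (10) equals
$$-\frac{2\cos\psi_n}{|\chi(0)|^2}\int_0^\infty\big(|\chi'|^2+(t^N+|\lambda|)|\chi|^2\big)\,\mathrm dt\neq0 .$$
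So $\Delta_n$ has no zeros on $(-\infty,0]$.

We prove by induction that all zeros of $\Delta_n$ are positive and simple. The function $\Delta_1$ has none. For $n\ge2$, take the identity
$$W_{0,j}\chi_n+W_{j,n}\chi_0=W_{0,n}\chi_j$$
at $t=0$, for $j=1$ and for $j=n-1$. Multiplying the two resulting congruences modulo $W_{0,n}$, we find that $\Delta_n$ divides the entire function
$$\omega^n\Phi(\lambda)-\overline{\Phi(\bar\lambda)},\qquad\Phi(\lambda)=D(\omega^n\lambda)^2\,\frac{\Delta_{n-1}(\omega^{-1}\lambda)}{\Delta_{n-1}(0)} .$$

The function $\Phi$ has genus zero. By the induction hypothesis, its zeros have arguments $\pi-2\pi n/(N+2)$ or $2\pi/(N+2)$, both in $(0,\pi)$. Hence $\Phi(\lambda)/\overline{\Phi(\bar\lambda)}$ is a non-constant Blaschke product. It has modulus one only on the real axis, where its derivative does not vanish. So the zeros of $\Delta_n$ are real and simple, and the induction is complete.

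The eigenvalues of $H$ are therefore positive and algebraically simple. By Section III A, its normalized eigenfunctions $f_j$ are complete. As in [2], put
$$\Theta=\sum_j2^{-j}\,\bar f_j\,\langle\bar f_j,\cdot\rangle .$$
This operator is bounded, non-negative and injective. Since $H^\dagger\bar f_j=\lambda_j\bar f_j$ and $H^\dagger$ is closed, $\Theta H\subset H^\dagger\Theta$. This proves item 2.

### D. Singularity of any metric

We use a theorem of Davies [21, Thm. 1]. Suppose that $V$ is smooth near $x_0$, that $\mathrm{Im}\,V'(x_0)\ne0$, and that $z-V(x_0)>0$. Then $-h^2\partial^2+V-z$ has quasimodes supported near $x_0$, with relative error $O(h^n)$ for every $n$.

Take $z=e^{i\phi}$ with $\gamma<\phi<\theta$, and put $x_0=Z(z)$ and $h=r^{-\rho}$. By scaling, $\|(H-\lambda)^{-1}\|$ grows faster than any power of $r$ along this ray. A bounded metric with bounded inverse would give $\|(H-\lambda)^{-1}\|\le C/|\mathrm{Im}\,\lambda|$, so none exists.

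Suppose that the eigenfunctions form a Schauder basis. Its rank-one coordinate projections $\Pi_j$ are then uniformly bounded. For an integer $q>\rho$ and $z_0\notin\sigma(H)$, Weyl's inequality gives $\sum_j|\lambda_j-z_0|^{-q}<\infty$. By (3), a sector around our ray contains only finitely many eigenvalues. Hence
$$(H-\lambda)^{-1}(H-z_0)^{-q}=\sum_j\frac{\Pi_j}{(\lambda_j-\lambda)(\lambda_j-z_0)^q}$$
stays bounded as $\lambda\to\infty$ along the ray. Applying the resolvent identity $q$ times gives $\|(H-\lambda)^{-1}\|=O(r^q)$, a contradiction. This completes the proof of Theorem 1.

### E. The half-line

We turn to Theorem 2. The poles of the resolvent are rotations of the zeros or poles of the self-adjoint Weyl function $m$. These are simple, so all root functions are eigenfunctions.

Omit the negative half-line, and replace $w_-$ by the solution $s$ with Cauchy data $(0,1)$ in the Dirichlet case and $(1,0)$ in the Neumann case. The resolvent is $O(1/r)$ on all rays outside $0\le\phi\le\theta$. Lemma 2 holds with these rays, and it settles the case $N\ge2$.

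For $N<2$, Case 3 of Section III A used the following properties of $w_-$, which we now check for $s$:
$$[s]_0\lesssim1,\qquad|W(u,s)|\gtrsim e^Q\ \ (\phi\ne\gamma),\qquad|W(s,v)|\gtrsim1,\qquad |W(y,s)(0)|\lesssim1 .$$
The first is trivial, the next two follow from Lemma 1, and $W(y,s)(0)=0$. No exceptional angle arises. So completeness holds for $\theta<\theta_*$.

For $\theta\ge\theta_*$, the construction of Section III B applies with $s$ in place of $w_-$. The functions $F_h$ satisfy the boundary condition. In the Dirichlet case, the last step evaluates the derivative at $0$ instead of the value. This proves Theorem 2.

The operator $-\partial^2+e^{i\theta}|x|^N$ on the whole line is the direct sum of the Dirichlet and Neumann operators. So Theorem 2 also answers the whole-line form of Almog's question.

## IV. Concluding remarks

The conclusions of [2] have different ranges of validity within the family (1). The absence of a boundedly invertible metric is universal. A bounded metric exists only for the analytic potentials with $K\ge1$. Completeness holds, apart from $\theta=N\pi/2$, for every accretive potential and for every potential with $N\ge2$. Both ranges are optimal: each fixed $\theta>\pi/2$ gives incompleteness for small $N$, and each fixed $N<2$ gives incompleteness for $\theta$ near $\pi$.

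Tumanov's sufficient condition [12] is, in our notation, $B(\tau)<0$, which violates (C) at the single angle $\phi=\tau$. For $N=1$ his condition gives the bound $\theta<5\pi/6$ of [11]. A numerical evaluation of (C), not used in any proof, gives $\theta_*(1)\approx0.95\pi$.

We have not treated lower-order perturbations of $V$. Since (4) comes from the singularity of $V$ at the origin, such perturbations may change the answer on the whole line. For non-analytic $V$ we have also not excluded Jordan blocks, which is why item 1 is stated for root functions.
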